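\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{prop}[Theor]{Proposition}
\newtheorem{cor}[Theor]{Corollary}
\newtheorem{defn}[Theor]{Definition}
\newtheorem{construction}[Theor]{Construction}
\newtheorem{rem}[Theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\T}{\mathrm T}
\newcommand{\LT}{\mathrm{LT}}
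\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\LGamma}{\mathrm L\Gamma}
\newcommand{\LOmega}{\mathrm L\Omega}
\newcommand{\crys}{\mathrm R\Gamma_{\mathrm{crys}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{\textbf{A short proof of the universal property of derived De Rham cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magidson characterized Hodge-filtered derived De Rham cohomology as the universal filtered derived divided power thickening. We give a short proof. The comparison with Illusie's uncompleted complex comes from one computation: the free filtered derived divided power ring on the acyclic complex $\Z\to\Z$ is the De Rham complex of the affine line. For arbitrary derived rings, a single adjunction gives both the associated graded algebra and the first Hodge truncation. The formulas for divided power envelopes and crystalline cohomology follow. We define filtered divided power algebras by their monad, and show that the fiber product used in the original text cannot take its place.
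\end{abstract}

\tableofcontents

\section{Introduction and motivation.}

\subsection{De Rham cohomology as a divided power thickening.}

The De Rham complex $\Omega^\bullet_{A/R}$ of a map of commutative rings carries the \textbf{Hodge filtration} $\Omega^{\geq\star}_{A/R}$ by the degree of forms. Resolving $A$ by polynomial algebras, Illusie \cite{Ill} obtained the \textbf{derived De Rham complex}, a filtered $\mathbb E_\infty$-algebra which we denote $\dR^{\geq\star}_{A/R}$. Although it is built from differential forms, it produces divided powers: its value on $\Z[x]\to\Z$ is the ring $\Z\langle x\rangle$ spanned by the elements $x^n/n!$. Magidson \cite{Mag} explained this by a universal property.

A \textbf{filtered divided power (pd) ring} is a commutative ring with a multiplicative filtration by ideals $F=F^{\geq0}\supset F^{\geq1}\supset\cdots$ and with divided powers on $F^{\geq1}$ such that $\gamma_n(F^{\geq i})\subset F^{\geq ni}$ for $i\geq1$. The free such rings define a monad. It can be derived in the same way as the polynomial ring monad, and this gives an $\infty$-category $\Fil\DAlg^{\pd}_R$ of \textbf{filtered derived pd algebras} over any derived ring $R$ (Definition \ref{pd}).

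\begin{defn}\label{maindef}
We let $\LOmega^{\geq\star}_{-/R}\colon\DAlg_R\to\Fil\DAlg^{\pd}_R$ be the left adjoint of $\gr^0$.
\end{defn}

The following statement collects the main results of \cite{Mag}: diagram (1.5), Proposition 1.1.4, and Theorems 1.1.6 and 4.1.4 there.

\begin{Theor}\label{main}
Let $R\to A$ be a map of derived rings. The following identifications are natural in $R\to A$.
\begin{enumerate}
\item If $R$ and $A$ are connective, then $\LOmega^{\geq\star}_{A/R}\simeq\dR^{\geq\star}_{A/R}$ as filtered $\mathbb E_\infty$-$R$-algebras. Neither side is completed.
\item If $R\to A$ is a smooth map of discrete rings, then the completion of $\LOmega^{\geq\star}_{A/R}$ is $\Omega^{\geq\star}_{A/R}$. Thus $\gr^n\LOmega_{A/R}$ is concentrated in degree $-n$, and these modules form the commutative differential graded algebra $\Omega^\bullet_{A/R}$.
\item In general, $\gr\LOmega_{A/R}\simeq\LGamma^\bullet_A(\LL_{A/R}[-1])$ as graded derived pd $R$-algebras.
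\item In general, the boundary map $\gr^0\LOmega_{A/R}\to\gr^1\LOmega_{A/R}[1]$ is the universal derivation $A\to\LL_{A/R}$. The filtered derived $R$-algebra $\LOmega^{\geq\star}_{A/R}/\LOmega^{\geq2}_{A/R}$ is the square-zero extension defined by this derivation.
\end{enumerate}
\end{Theor}

The proof consists of two independent arguments, each of which starts from an adjunction between categories of \emph{modules}.

First, the functor $\gr^0$ on filtered modules is corepresented by the complex $K=(\Z x\to\Z\,dx)$, filtered by degree. Hence $\LOmega^{\geq\star}_{\Z[x]/\Z}$ is the free algebra on $K$. This algebra is $\Z[x]\to\Z[x]\,dx$, essentially because $\Tor^{\Z[t]}_i(\Z,\Z)=0$ for $i\geq2$. Taking colimits gives parts 1 and 2.

Second, the functor $\gr$ has a right adjoint $\zeta$, and $\gr^0\zeta$ is a trivial square-zero extension. The Yoneda lemma then gives part 3, and the unit of the same adjunction gives part 4.

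\begin{rem}
Let us compare this with earlier proofs. In \cite{Mag}, parts 3 and 4 come first. They rest on derived pd operads, Smith ideals and their pd envelopes, and an equivalence between two-step filtered algebras and derivations, which uses lax transformations of $(\infty,2)$-categories. Part 2 is then deduced by d\'ecalage, and part 1 from part 2.

The closest other work is by Raksit and Antieau. Raksit \cite[Theorem 5.3.6]{R} proves a universal property of the Hodge completion, using derived algebras with a coaction of a graded bialgebra. Antieau \cite[Corollary 11.7]{Ant1} removes the completion. He works with crystalline filtered rings, which are defined through shearing, and combines Raksit's theorem with the completeness of the value on $k[x]$.

Our proof of part 1 uses none of these constructions, nor the cotangent complex, and it does not pass through a completed statement. Besides the formalism of derived rings, it needs two standard facts, recalled in Section \ref{prelim}. One is required to define the derived monads, and the other to regard a cochain complex as a filtered module. No result of \cite{Mag} is used.

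Several of the ingredients are borrowed. Evaluating a left adjoint on free algebras by means of a linear left adjoint is Raksit's method. The reduction to one variable, with completeness as the point to check, is in Antieau's proof. Defining derived pd structures through their free objects follows Mao \cite{Mao}, who treats connective pairs. The computation of the associated graded by passing to right adjoints appears in \cite[\S3.3]{Mag}, and for infinitesimal cohomology in \cite[\S3.1]{Fu}. The simplification lies in computing the free pd algebra on $K$ outright, with its filtration and differential, and in reading off the derivation from the unit of $\gr\dashv\zeta$.
\end{rem}

\begin{rem}
One definition in \cite{Mag} has to be corrected. That paper describes $\Fil\DAlg^{\pd}_R$ as a monadic $\infty$-category over filtered modules whose discrete objects are filtered pd rings, but formally defines it as a fiber product. We show in Proposition \ref{fiber} that Theorem \ref{main} is false for the fiber product. For this reason we take the monad as the definition. Proposition \ref{fiber} plays no role in the proof of the theorem.
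\end{rem}

\subsection{Notations and conventions.}

We use $\infty$-categories as in \cite{HTT,HA}. Tensor products are derived and, if unadorned, taken over $\Z$. We write $\Mod$ for the derived $\infty$-category of $\Z$ and use homological degrees in it. Derived rings are those of \cite[\S4.2]{R}; they need not be connective, and they form an $\infty$-category $\DAlg$. All filtrations are decreasing, and all filtrations and gradings are indexed by the integers $i\geq0$. A \textbf{cdga} is an ordinary commutative differential graded ring in cohomological degrees $\geq0$.

\section{Preliminaries.}\label{prelim}

\subsection{Filtered modules and cochain complexes.}

Let $\Fil\Mod$ and $\Gr\Mod$ be the $\infty$-categories of filtered and graded modules, with Day convolution. For $M\in\Mod$, the filtered module $M(i)$ is equal to $M$ in stages $\leq i$ and to zero in the others. The graded module $M(i)$ is $M$ in weight $i$. A filtered module $V$ is \textbf{complete} if $\lim_iV^{\geq i}=0$, and \textbf{two-step} if $V^{\geq i}=0$ for all $i\geq2$.

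The functor $\gr$, given by $\gr^iV=\cofib(V^{\geq i+1}\to V^{\geq i})$, is symmetric monoidal. Its right adjoint $\zeta$ sends $B$ to the filtered module with stages $(\zeta B)^{\geq i}=B^i$ and zero transition maps. The unit $V\to\zeta\gr V$ consists of the projections $V^{\geq i}\to\gr^iV$.

A cochain complex $C^0\to C^1\to\cdots$ of abelian groups gives a filtered module $C^{\geq\star}$, whose $n$-th stage is the subcomplex of terms of degree $\geq n$. The first fact we need is the description of the heart of the Beilinson $t$-structure; see \cite[Theorem 5.4]{BMS} and \cite[\S3.3]{R}.

\begin{prop}\label{heart}
The functor $C\mapsto C^{\geq\star}$ identifies the ordinary category of cochain complexes with the full subcategory of complete filtered modules $V$ such that each $\gr^nV$ is concentrated in degree $-n$. Its inverse is given by $C^n=\pi_{-n}\gr^nV$. It likewise identifies cdgas with the filtered $\mathbb E_\infty$-rings satisfying these conditions. It commutes with the tensor product of two bounded complexes, one of which is termwise free.
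\end{prop}

\subsection{Derived functors and derived monads.}

For a poset $I$, put $\cC=\mathrm{Fun}(I^{\mathrm{op}},\Mod)$. Let $\Z(i)$ corepresent evaluation at $i\in I$, and let $\cC_0\subset\cC$ be the ordinary additive category of finite direct sums of the $\Z(i)$. This covers modules, arrows of modules, filtered and graded modules, and also pairs of these and graded objects in them.

We call a functor between such $\infty$-categories \textbf{polynomial} if it preserves sifted colimits and is $n$-excisive for some $n$. Colimit-preserving functors are polynomial. So are composites, finite sums and tensor products of polynomial functors. The second fact we need is the extension theorem of Brantner and Mathew; see \cite[\S3]{BM} and \cite[Propositions 4.2.14 and 4.2.15]{R}.

\begin{prop}\label{ext}
Restriction is an equivalence from polynomial functors $\cC\to\cD$ to functors $\cC_0\to\cD$ of finite degree in the sense of Eilenberg and Mac Lane. Polynomial functors preserve finite totalizations, that is, limits of cosimplicial objects which are right Kan extended from some $\Delta_{\leq m}$.
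\end{prop}

We write $\mathrm LG$ for the polynomial extension of $G$. In particular, a map of polynomial functors is an equivalence as soon as it is one on $\cC_0$.

\begin{construction}\label{monad}
We recall how monads are derived \cite[Proposition 4.1.4, Construction 4.2.19]{R}. Let $\T=\bigoplus_{n\geq0}\T_n$ be a monad on the ordinary category of all direct sums of the $\Z(i)$. Assume that each $\T_n$ restricts to an endofunctor of $\cC_0$ of finite degree, that the unit lands in $\T_1$, and that the multiplication takes $\T_{\leq m}\T_{\leq n}$ to $\T_{\leq mn}$. By Proposition \ref{ext}, the functors $\T_{\leq n}$ and these structure maps extend uniquely and coherently to $\cC$. The colimit
\[
\LT=\bigoplus_{n\geq0}\LT_n
\]
is a monad on $\cC$ which preserves sifted colimits. Its algebras form a presentable $\infty$-category, in which limits and sifted colimits are computed in $\cC$ and every object is a geometric realization of free algebras.

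By the same uniqueness, maps of monads which respect the index $n$ extend. So does an isomorphism $\varphi\T\cong\T'\varphi$ respecting $n$ and the monad structures, where $\varphi\colon\cC\to\cC'$ preserves colimits and takes $\cC_0$ to $\cC'_0$. In this case we say that $\varphi$ \textbf{commutes with the monads}. Then $\varphi$ lifts to algebras. The lift preserves sifted colimits and commutes with the free algebra functors, so it preserves all colimits. Passing to right adjoints, we see that its right adjoint lifts that of $\varphi$.
\end{construction}

For $\T=\Sym$ one obtains $\DAlg$, $\Fil\DAlg$ and $\Gr\DAlg$. Their forgetful functors to $\mathbb E_\infty$-algebras preserve colimits \cite[Proposition 4.2.27]{R}.

For parts 3 and 4 of the theorem we also recall some definitions from \cite[\S4.4]{R}. A graded derived ring concentrated in weights $0$ and $1$ is the same as a pair $(A,M)$ of a derived ring and a module over it. We denote it $A\oplus M(1)$. Every graded derived ring $B$ maps to its truncation $B^0\oplus B^1(1)$. Summing over the weights of $A\oplus M(1)$ gives the \textbf{trivial square-zero extension} $A\oplus M$, and a \textbf{derivation} is a section of $A\oplus M\to A$. Over $R$, the functor $(A,M)\mapsto A\oplus M$ has the left adjoint $A\mapsto(A,\LL_{A/R})$. Its unit $d\colon A\to A\oplus\LL_{A/R}$ is the \textbf{universal derivation}.

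\section{Filtered divided power algebras.}

\subsection{The monad.}

\begin{construction}\label{T}
Let $V=\bigoplus_j\Z(w_j)$, with basis elements $x_j$. Let $\T(V)\subset\Q[(x_j)_j]$ be the ring spanned by the monomials
\[
\prod_{w_j=0}x_j^{n_j}\prod_{w_j>0}\frac{x_j^{n_j}}{n_j!}.
\]
Such a monomial has \textbf{degree} $\sum n_j$ and \textbf{weight} $\sum n_jw_j$. Let $\T(V)^{\geq i}$ be spanned by the monomials of weight $\geq i$, and $\T_n(V)$ by those of degree $n$.

Then $\T(V)$ is a filtered pd ring. It is free on $V$: given elements $f_j\in F^{\geq w_j}$ of a filtered pd ring, the unique pd map $\T(V)\to F$ with $x_j\mapsto f_j$ is filtered. Hence $\T$ is a monad, with a map $\Sym\to\T$. Its multiplication is substitution of rational polynomials, so it takes $\T_{\leq m}\T_{\leq n}$ to $\T_{\leq mn}$. The monomial basis shows that
\begin{equation}\label{exp}
\bigoplus_{a+b=n}\T_a(V)\otimes\T_b(W)\xrightarrow{\ \sim\ }\T_n(V\oplus W),
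\end{equation}
so by induction $\T_n$ has degree $\leq n$. Thus Construction \ref{monad} gives a monad $\LT$ on $\Fil\Mod$. Using the weight as a grading, we get in the same way a monad $\LT$ on $\Gr\Mod$.
\end{construction}

\begin{defn}\label{pd}
The $\infty$-categories $\Fil\DAlg^{\pd}$ and $\Gr\DAlg^{\pd}$ of \textbf{filtered} and \textbf{graded derived pd rings} consist of the algebras over these two monads. For a derived ring $R$, we let $\Fil\DAlg^{\pd}_R$ and $\Gr\DAlg^{\pd}_R$ be the $\infty$-categories of objects under $R(0)$.
\end{defn}

Here we used the first of the evident identities
\[
\T(M(0))=\Sym(M)(0),\qquad\gr^0\T(V)=\Sym(\gr^0V),\qquad\gr\T(V)=\T(\gr V).
\]
They say that the functors $(-)(0)$, $\gr^0$ and $\gr$ commute with the monads. Therefore the adjunctions
\[
(-)(0)\dashv(-)^{\geq0},\qquad\gr^0\dashv(-)(0),\qquad\gr\dashv\zeta
\]
lift to algebras. They are compatible with forgetting divided powers along $\LSym\to\LT$.

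\subsection{Free algebras.}

\begin{Lemma}\label{basic}
The monads $\LT$ have the following properties.
\begin{enumerate}
\item Multiplication gives $\LT(V)\otimes\LT(W)\simeq\LT(V\oplus W)$. Colimits of filtered or graded derived pd rings are computed on the underlying $\mathbb E_\infty$-algebras.
\item For $X,Y\in\Mod$, the graded algebra $\LT(X(0)\oplus Y(1))$ is $\LSym(X)\otimes\bigoplus_i\LGamma^i(Y)(i)$.
\item If $V$ is a two-step filtered module, then $\LT_n(V)^{\geq i}=0$ for $i>n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map in part 1 is the direct sum of the polynomial extensions of the isomorphisms \eqref{exp}. So the forgetful functor preserves finite coproducts of free algebras. It preserves sifted colimits, and hence all colimits. Part 2 follows, since $\T_i(X(0))=\Sym^i(X)(0)$ and $\T_i(Y(1))=\Gamma^i(Y)(i)$ for finite free $X$ and $Y$.

In part 3, $\LT_n(V)^{\geq i}$ is a polynomial functor of the arrow $V^{\geq1}\to V^{\geq0}$. It vanishes on finite sums of $\Z(0)$ and $\Z(1)$, where the weight of a monomial is at most its degree. By Proposition \ref{ext} it is zero.
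\end{proof}

\begin{defn}\label{gamma}
The \textbf{free graded pd algebra} functor $(A,M)\mapsto\LGamma^\bullet_A(M)$ is the left adjoint of the functor $B\mapsto(B^0,B^1)$ on $\Gr\DAlg^{\pd}$.
\end{defn}

It sends the free pair $(\LSym X,\LSym X\otimes Y)$ to the algebra in Lemma \ref{basic}(2). Taking sifted colimits, we see that $\LGamma^\bullet_A(M)$ is always $A$ in weight $0$ and $M$ in weight $1$, and that for connective pairs it is the usual derived divided power algebra. It sends $(R,0)$ to $R(0)$, so it is also the left adjoint over $R$.

\section{Derived De Rham cohomology.}

\subsection{The affine line and Illusie's complex.}

It is convenient to let the base vary. The functor
\[
\rho\colon\Fil\DAlg^{\pd}\to\DAlg^{\Delta^1},\qquad F\mapsto(F^{\geq0}\to\gr^0F)
\]
preserves limits and sifted colimits, as these are computed on modules. So it has a left adjoint $(R\to A)\mapsto\LOmega^{\geq\star}_{A/R}$, which takes the identity arrow of $R$ to $R(0)$. Taking fibers over a given map $R\to F^{\geq0}$, we obtain
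\[
\Map_R(\LOmega^{\geq\star}_{A/R},F)\simeq\Map_R(A,\gr^0F).
\]
Thus for fixed $R$ this is the functor of Definition \ref{maindef}.

\begin{Lemma}\label{free}
For a two-step filtered module $V$, the value of $\LOmega^{\geq\star}$ on $\LSym(V^{\geq0})\to\LSym(\gr^0V)$ is $\LT(V)$.
\end{Lemma}

\begin{proof}
A filtered map $V\to F$ is a map of arrows from $V^{\geq1}\to V^{\geq0}$ to $F^{\geq1}\to F^{\geq0}$. Passing to cofibers, this is the same as a map from $V^{\geq0}\to\gr^0V$ to $\rho F$. Hence both algebras corepresent the same functor.
\end{proof}

For $V=\Z(1)$ this says that $\LOmega^{\geq\star}_{\Z/\Z[x]}=\Z\langle x\rangle$. The central computation concerns another choice of $V$.

\begin{prop}\label{line}
There is an equivalence of filtered $\mathbb E_\infty$-rings $\LOmega^{\geq\star}_{\Z[x]/\Z}\simeq\Omega^{\geq\star}_{\Z[x]/\Z}$, under which the unit $\Z[x]\to\gr^0\LOmega_{\Z[x]/\Z}$ is the identity.
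\end{prop}

\begin{proof}
Let $K$ be the filtered module given by the cochain complex $\Z x\to\Z\xi$, $x\mapsto\xi$, in degrees $0$ and $1$. It is two-step, with $K^{\geq0}\simeq0$ and $\gr K=\Z(0)\oplus\Z[-1](1)$. By Lemmas \ref{free} and \ref{basic}(2),
\[
\LOmega^{\geq\star}_{\Z[x]/\Z}\simeq\LT(K),\qquad\gr^i\LT(K)\simeq\Z[x]\otimes\LGamma^i(\Z[-1]).
\]

We claim that $\LGamma^i(\Z[-1])=0$ for $i\geq2$; this is the rank one case of d\'ecalage \cite{Ill}. Let $N_\bullet$ be the nerve of the group $\Z$, so that $N_m=\Z^m$. Then $\Z[-1]$ is the finite totalization of the dual $N_\bullet^\vee$, and Proposition \ref{ext} gives
\[
\LGamma^i(\Z[-1])\simeq\Tot\Gamma^i(N^\vee_\bullet)\simeq|\Sym^i(N_\bullet)|^\vee.
\]
Now $\Sym(N_\bullet)$ is the bar construction computing $\Z\otimes_{\Z[t]}\Z$. By the resolution $\Z[t]\xrightarrow{t}\Z[t]$ of $\Z$, its homology lies in polynomial degrees $0$ and $1$. This proves the claim.

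Each summand $\LT_n(K)$ therefore has $\gr^i=0$ for $i\geq2$, and its stages vanish for $i>n$ by Lemma \ref{basic}(3). Hence each summand is two-step. So $\LT(K)$ is two-step, and in particular complete. By Proposition \ref{heart} it is a cdga of the form $\Z[x]\to\Z[x]\,\xi$. The map $K\to\LT(K)$ is a map of cochain complexes, so $dx=\xi$. By the Leibniz rule, this cdga is the De Rham complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
First let $R$ be discrete and $A=R[x_1,\dots,x_r]$. The arrow $R\to A$ is the coproduct of the identity of $R$ and $r$ copies of $\Z\to\Z[x]$. By Lemma \ref{basic}(1) and Propositions \ref{line} and \ref{heart},
\[
\LOmega^{\geq\star}_{A/R}\simeq R(0)\otimes\bigl(\Omega^{\geq\star}_{\Z[x]/\Z}\bigr)^{\otimes r}\simeq\Omega^{\geq\star}_{A/R},
\]
compatibly with the natural maps from $A$ to $\gr^0$. On such arrows both functors thus take values in the ordinary category of cdgas. A map of cdgas out of $\Omega^\bullet_{A/R}$ is determined by its restriction to $A$. Hence the equivalence is independent of the coordinates and natural in $R\to A$.

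The $\infty$-category of arrows of connective derived rings is freely generated under sifted colimits by the arrows $\Z[y_1,\dots,y_s]\to\Z[y_1,\dots,y_s,x_1,\dots,x_r]$. By definition, $\dR^{\geq\star}$ is the extension of $\Omega^{\geq\star}$ from these arrows which preserves sifted colimits. Since $\LOmega^{\geq\star}$ preserves sifted colimits too, the two functors agree. Naturality for $(R\to R)\to(R\to A)$ makes the equivalence $R$-linear. The same argument applies if one fixes a discrete $R$ and defines $\dR^{\geq\star}_{-/R}$ by polynomial $R$-algebras, as Illusie does. This proves part 1.

By construction, $\gr^n\dR_{A/R}=\mathrm L\Lambda^n_A(\LL_{A/R})[-n]$. If $A$ is smooth over $R$, then $\LL_{A/R}$ is the projective module $\Omega^1_{A/R}$ \cite{Ill}. So the canonical map $\dR^{\geq\star}_{A/R}\to\Omega^{\geq\star}_{A/R}$ is an equivalence on $\gr$. Its target is complete, and part 2 follows.
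\end{proof}

\subsection{The associated graded and the universal derivation.}

In this subsection there are no connectivity assumptions.

\begin{Lemma}\label{zeta}
For a graded derived ring $B$, there is a natural equivalence of derived rings
\[
\gr^0\zeta B\simeq B^0\oplus B^1[1].
\]
The map $B^0=(\zeta B)^{\geq0}\to\gr^0\zeta B$ is the zero section, and the counit $\gr^0\zeta B\to B^0$ is the projection.
\end{Lemma}

\begin{proof}
We carry the grading of $B$ along as an auxiliary grading. That is, we place $B^i$ in bidegree $(i,i)$ and apply $\zeta$ and $\gr$ in the first index. By Construction \ref{monad} these operations are defined on derived rings. They commute with summing over the second index, as one sees on modules.

Thus $(\zeta B)^{\geq0}\to\gr^0\zeta B\to B^0$ is obtained by summation from maps of graded derived rings $B^0\to E\to B^0$, where $B^0$ has auxiliary weight $0$ and the composite is the identity. The fiber of the first map is $(\zeta B)^{\geq1}$, which is the $B^0$-module $B^1$ in auxiliary weight $1$. Hence $E=B^0\oplus B^1[1](1)$. Its sum is by definition the trivial square-zero extension.
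\end{proof}

\begin{construction}\label{der}
Let $F$ be a filtered derived $R$-algebra, and put $A=\gr^0F$ and $M=\gr^1F$. Applying $\gr^0$ to the unit $F\to\zeta\gr F$ gives a map of derived $R$-algebras
\[
\partial_F\colon A\to A\oplus M[1].
\]
It is a derivation by the triangle identity. In stage $1$ the unit is the projection $F^{\geq1}\to M$, so the second component of $\partial_F$ is the boundary map $A\to F^{\geq1}[1]\to M[1]$.

The \textbf{square-zero extension} defined by a derivation $\delta\colon A\to A\oplus M[1]$ is the filtered derived algebra
\[
A^\delta=A(0)\times_{(A\oplus M[1])(0)}\zeta(A\oplus M(1)),
\]
formed using $\delta$ and the natural map $G\to(\gr^0G)(0)$ for $G=\zeta(A\oplus M(1))$. It is two-step. Its stage $1$ is $M$, and its stage $0$ is the usual pullback of $\delta$ along the zero section.

Naturality of $G\to(\gr^0G)(0)$ for the composite $F\to\zeta\gr F\to\zeta(A\oplus M(1))$ gives a map $F\to A^{\partial_F}$. It is the identity on $\gr^0$ and $\gr^1$, so it exhibits an equivalence
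\begin{equation}\label{trunc}
F/F^{\geq2}\simeq A^{\partial_F}.
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem \ref{main}, parts 3 and 4]
Put $F=\LOmega^{\geq\star}_{A/R}$. Naturally in $B\in\Gr\DAlg^{\pd}_R$, we have
\begin{align*}
\Map_R(\gr F,B)\simeq\Map_R(F,\zeta B)&\simeq\Map_R(A,B^0\oplus B^1[1])\\
&\simeq\Map_R\bigl((A,\LL_{A/R}[-1]),(B^0,B^1)\bigr)\simeq\Map_R\bigl(\LGamma^\bullet_A(\LL_{A/R}[-1]),B\bigr).
\end{align*}
The second step uses Lemma \ref{zeta}, and the last two are the definitions of $\LL$ and $\LGamma^\bullet$. The Yoneda lemma gives part 3.

The resulting equivalence matches the two universal elements of the functor $B\mapsto\Map_R(A,B^0\oplus B^1[1])$. For $\gr F$ this element is $\partial_F\circ\eta$, where $\eta\colon A\to\gr^0F$ is the unit. For $\LGamma^\bullet_A(\LL_{A/R}[-1])$ it is $d$. So $\partial_F\circ\eta\simeq d$. Composing with the projection shows that $\eta$ is the identification of $A$ with $\gr^0F$ from part 3, and then $\partial_F\simeq d$ as derivations. Together with \eqref{trunc}, this is part 4.
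\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
Since $\gr\LT\simeq\LT\gr$, the monad preserves the maps inverted by completion. Completion therefore lifts to a left adjoint of the inclusion of complete algebras \cite[\S4.1]{R}. So the completion of $\LOmega^{\geq\star}_{-/R}$ is left adjoint to $\gr^0$ on complete filtered derived pd algebras. This is the functor called the derived De Rham complex in \cite{Mag}.
\end{rem}

\subsection{Envelopes and crystalline cohomology.}

We now recover two further results, \cite[Proposition 1.1.2 and Theorem 1.1.7]{Mag}. For the first one, see also \cite{Ill,Bh,Mao}.

\begin{cor}
Let $R$ be discrete and $A=R/I$, where $I$ is generated by a regular sequence $t_1,\dots,t_r$. Then $\LOmega^{\geq\star}_{A/R}$ is the classical pd envelope of $I$, with its pd filtration.
\end{cor}

\begin{proof}
Let $P=\Z[x_1,\dots,x_r]$ map to $R$ by $x_j\mapsto t_j$, so that $A\simeq R\otimes_P\Z$. By Lemma \ref{free} for $V=\Z(1)^r$ and preservation of pushouts, $\LOmega^{\geq\star}_{A/R}$ is
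\[
D=R\otimes_P\Z\langle x_1,\dots,x_r\rangle.
\]
Its stages are connective and its graded pieces are free $A$-modules.

We have $D^{\geq0}\otimes\Q\simeq R\otimes\Q$, so $\pi_iD^{\geq0}$ is torsion for $i\geq1$. The $P$-module $\FF_p\langle x_1,\dots,x_r\rangle$ is a sum of copies of $P/(p,x_1^p,\dots,x_r^p)$, which is a finite extension of copies of $\FF_p$. Since $R\otimes_P\FF_p\simeq A\otimes\FF_p$, it follows that $D^{\geq0}\otimes\FF_p$ lies in degrees $\leq1$. Hence $\pi_iD^{\geq0}$ has no $p$-torsion for $i\geq1$ and any $p$, and $D^{\geq0}$ is discrete.

By induction, each $D^{\geq n+1}$ is discrete and injects into $D^{\geq n}$. Thus $D$ is an ordinary filtered pd ring, and $D^{\geq n}$ is generated by the products $\prod_j\gamma_{n_j}(t_j)$ with $\sum n_j\geq n$. By the formula for $D$, a ring map out of $R$ which takes $I$ into a pd ideal extends uniquely to a pd map out of $D$.
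\end{proof}

Keeping only stages $0$ and $1$ in Construction \ref{T} gives a monad on arrows of modules. Its algebras are the \textbf{derived pd pairs}. The restriction $\ev$ from filtered modules to arrows commutes with the monads. Its right adjoint $c$ repeats stage $1$ in all higher stages. A pd pair $\mathbf B$ has an underlying arrow $(B\to\overline B)=\rho(c\,\mathbf B)$, and the argument of Lemma \ref{basic}(1) shows that colimits are computed on these arrows. By adjunction,
\begin{equation}\label{pairs}
\Map(\ev\LOmega^{\geq\star}_{S/A},\mathbf B)\simeq\Map_{\DAlg^{\Delta^1}}\bigl((A\to S),(B\to\overline B)\bigr).
\end{equation}

For a pd pair $\mathbf A=(A\to\overline A)$, \textbf{derived crystalline cohomology} $\crys(-/\mathbf A)$ is the left adjoint of the functor $\mathbf B\mapsto\overline B$ from pd pairs under $\mathbf A$ to $\DAlg_{\overline A}$. The next deduction is formal; compare \cite[\S4.3]{Mag} and \cite[\S2]{Ant2}. We write $\LOmega$ for $\LOmega^{\geq0}$.

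\begin{cor}
Let $S\in\DAlg_{\overline A}$ and $\widetilde S\in\DAlg_A$. There are natural equivalences of derived rings
\begin{gather*}
\crys(S/\mathbf A)\simeq\LOmega_{S/A}\otimes_{\LOmega_{\overline A/A}}A,\qquad
\crys(\widetilde S\otimes_A\overline A/\mathbf A)\simeq\LOmega_{\widetilde S/A},\\
\crys(S/\mathbf A)\otimes_A\overline A\simeq\LOmega_{S/\overline A}.
\end{gather*}
\end{cor}

\begin{proof}
We apply \eqref{pairs} to three pushouts of pd pairs. The pushout of $\ev\LOmega^{\geq\star}_{S/A}$ along the counit $\ev\LOmega^{\geq\star}_{\overline A/A}\to\mathbf A$ corepresents $\Map_{\overline A}(S,\overline B)$ on pairs under $\mathbf A$. The pushout of $\ev\LOmega^{\geq\star}_{\widetilde S/A}$ along $(A=A)\to\mathbf A$ corepresents $\Map_A(\widetilde S,\overline B)\simeq\Map_{\overline A}(\widetilde S\otimes_A\overline A,\overline B)$. Finally, the pushout of $\crys(S/\mathbf A)$ along $\mathbf A\to(\overline A=\overline A)$ corepresents $\Map_{\overline A}(S,\overline B)$ on pairs under $(\overline A=\overline A)$, as does $\ev\LOmega^{\geq\star}_{S/\overline A}$. It remains to take underlying rings.
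\end{proof}

\subsection{On the definition by a fiber product.}

The fiber product $\mathcal P$ of \cite[\S3.2.3]{Mag} consists of filtered derived rings $F$ together with a lift of the non-unital filtered derived ring $F^{\geq1}$ to an algebra over $\bigoplus_{n\geq1}\LGamma^n$. In the displayed definition there the lift is only $\Z$-linear, while the introduction asks for an $F^{\geq0}$-linear lift. We explain why we could use neither version.

\begin{prop}\label{fiber}
In both versions, part 1 of Theorem \ref{main} fails for the left adjoint of $\gr^0$ on $\mathcal P$.
\end{prop}

\begin{proof}
Suppose that it holds. The proof of Lemma \ref{free} applies to $\mathcal P$. So the free objects of $\mathcal P$ on $\Z(0)\oplus\Z(1)$ and on $\Z(1)$ are Illusie's complexes of $\Z[a,x]\to\Z[a]$ and $\Z[x]\to\Z$. These are $\Z[a]\langle x\rangle$ and $S=\Z\langle x\rangle$. Being discrete and torsion-free, they have only one pd structure.

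\emph{The $\Z$-linear version.} Let $F=\FF_2[a]/(a^2)\oplus I$, where $I$ is a square-zero ideal with basis $x,ax,z$ and $az=0$. Put $F^{\geq1}=I$, $F^{\geq2}=\FF_2z$ and $F^{\geq3}=0$. Let $\gamma_2$ be the additive map on $I$ with $\gamma_2(ax)=z$ and $\gamma_2(x)=\gamma_2(z)=0$, and let $\gamma_n=0$ for $n\geq3$. This is a filtered pd structure on the non-unital ring $I$. But $\gamma_2(ax)\neq a^2\gamma_2(x)$, so the elements $a$ and $x$ define no map $\Z[a]\langle x\rangle\to F$ in $\mathcal P$.

\emph{The $F^{\geq0}$-linear version.} Let $N=(\Q/\Z)[2]$ and $F=\zeta(\Z\oplus N(2))$, with trivial products and divided powers on $N$. Stage $1$ of $F$ is zero, so $\Map_{\mathcal P}(S,F)$ must be contractible.

For a positively graded non-unital derived ring $J$, maps $J\to N(2)$ are module maps $\cofib(\LSym^2J^1\to J^2)\to N$, as one checks on free algebras. For pd maps the same holds with $\LGamma^2$. Moreover, $\cofib(\LSym^2M\to\LGamma^2M)\simeq M\otimes\FF_2$, since this holds naturally for finite free $M$.

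Using $\gr\dashv\zeta$, we find that $\Map_{\Fil\DAlg}(S,F)\simeq\Map(\FF_2,N)$ is simply connected. The fiber of $\Map_{\mathcal P}(S,F)$ over it is the space of pd structures on the zero map $J\to N(2)$, where $J=\gr^{>0}S\otimes_{S^{\geq0}}\Z$. This space is
\[
\Map\bigl((J^1\otimes\FF_2)[1],N\bigr),\qquad J^1=\Z\otimes_{\Z\langle x\rangle}\Z.
\]
The group $\pi_1J^1=S^{\geq1}/(S^{\geq1})^2$ surjects onto $\Z$, so $\pi_1(J^1\otimes\FF_2)\neq0$ and the fiber is disconnected. Hence $\Map_{\mathcal P}(S,F)$ is disconnected, a contradiction.
\end{proof}

\begin{thebibliography}{Ant25b}
\addcontentsline{toc}{section}{References}

\bibitem[Ant25a]{Ant1} B. Antieau, \emph{Filtrations and cohomology I: crystallization}, arXiv:2511.01567.

\bibitem[Ant25b]{Ant2} B. Antieau, \emph{Filtrations and cohomology II: the Gauss--Manin connection}, arXiv:2511.14731.

\bibitem[Bh12]{Bh} B. Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

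\bibitem[BMS19]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019), 199--310.

\bibitem[BM19]{BM} L. Brantner and A. Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[Fu25]{Fu} J. Fu, \emph{$(-1)$-Shifted Darboux theorem of derived schemes in characteristic $p>2$}, arXiv:2511.12584.

\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I, II}, Lecture Notes in Mathematics 239 and 283, Springer, 1971 and 1972.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mag24]{Mag} K. Magidson, \emph{Divided powers and derived De Rham cohomology}, arXiv:2405.05153. All references are to the version of May 2024.

\bibitem[Mao21]{Mao} Z. Mao, \emph{Revisiting derived crystalline cohomology}, arXiv:2107.02921.

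\bibitem[R20]{R} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\end{thebibliography}

\end{document}
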